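\documentclass[twocolumn,prl,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tR}{\tilde R}
\newcommand{\tV}{\tilde V}

\begin{document}

\title{State-swapping of polar molecules in bilayers at arbitrary dipolar coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polar molecules in neighboring layers can exchange their rotational states through the
dipole-dipole interaction. The rate of this process is known from $s$-wave scattering and
from the golden rule. We determine it to all orders in the interaction and with all partial
waves. We prove that it equals an explicit integral over impact parameters, up to an error
bounded for every coupling, temperature, density, and population imbalance. The relative
error vanishes, uniformly in the coupling, when many partial waves take part. At high
temperature the rate falls as $T^{-1/2}$, in place of the $s$-wave law $T^{-1}\ln T$.
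For a large dipole moment $d$ it first grows as $T^{1/4}$, independently of the layer
spacing, and reaches a maximum that scales as $d^2$, rather than $d^4$, and does not depend
on the molecular mass. In a stack of layers the total rate has a temperature-independent plateau.
\end{abstract}

\maketitle

Ultra-cold polar molecules combine long-lived rotational states with dipolar forces that
reach across the spacing of an optical lattice~\cite{Lahaye,Ni}. Two molecules in states of
opposite parity interact even if neither is polarized, since they can trade a rotational
quantum~\cite{Barnett}. Rotational excitations may thus pass between layers without any
tunneling. Pikovski, Klawunn, Recati, and Santos predicted these non-local swaps and the
chemical losses that they trigger~\cite{Pikovski}, and Tobias {\it et al.}\ later observed
the effect in KRb~\cite{Tobias}.

The swap rate has been calculated under restrictive assumptions. Reference~\cite{Pikovski}
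retains only the $s$-wave, and finds a rate proportional to $T^{-1}\ln T$ at high
temperature. Reference~\cite{Tobias} includes the trap and a detuning between the layers, but
uses the golden rule. Recent work on collisional spin dynamics~\cite{Wang} addresses
collisions within a layer. For a molecule like NaCs the inter-layer coupling is some eighty
times that of KRb, and neither a single partial wave nor lowest-order perturbation theory
is adequate.

A natural candidate in this situation is the impact-parameter (eikonal) approximation,
familiar from resonant charge transfer~\cite{Firsov} and from elastic dipolar
scattering~\cite{Ticknor}. Rigorous bounds and asymptotic formulas exist for the total cross
section of a single potential~\cite{Enss,Yafaev86,Yafaev89}. In particular,
Yafaev~\cite{Yafaev89} obtained the energy-averaged cross section in the same strong-coupling
domain that we meet below. A swap, however, is an interference between two potentials, and
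is not determined by their total cross sections. Moreover, at strong coupling both potentials
deflect the molecules strongly and may support many shape resonances.

In this Letter, we prove a formula for the swap rate with an error bound that covers the
whole plane of coupling and temperature. The proof rests on two exact relations between
moments of the scattering wave function, and on an estimate which shows that the resonances
carry little weight. The result corrects the high-temperature law of Ref.~\cite{Pikovski},
and yields three strong-coupling effects that are absent at the level of the golden rule.

We adopt the model of Ref.~\cite{Pikovski}. Molecules of mass $m$ and dipole moment $d$ move
in two thin layers, $A$ and $B$, a distance $\lambda$ apart. Those in $A$ start in the
rotational state $\varphi_{0,0}$ and those in $B$ in $\varphi_{1,0}$, and the swap is resonant.
Lengths are measured in units of $\lambda$, energies in units of $E_0=\hbar^2/m\lambda^2$,
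and rates in units of $\hbar/m$. The symmetric and antisymmetric combinations of the two pair
states decouple, as in atomic spin exchange~\cite{Glassgold}. Their relative motion is
governed by
\begin{equation}
H_\pm=-\nabla^2\pm Uv(r),\qquad v=y^3-3y^5,
\end{equation}
where $y=(1+r^2)^{-1/2}$ and $U=md^2/(12\pi\epsilon_0\hbar^2\lambda)$ is the coupling called
$U_0$ in Ref.~\cite{Pikovski}. Note that $|v|\le2y^3$.

Let $\delta_l^\pm$ be the phase shifts at energy $E=k^2$. The probability of a swap in the
partial wave $l$ is $\sin^2\Delta_l$, with $\Delta_l=\Delta_{-l}=\delta_l^+-\delta_l^-$.
Binary collisions hence produce swapped pairs at the initial rate $Kn_An_B$ per unit area,
where $n_{A,B}$ are the densities and
\begin{equation}
K=2\int_0^\infty\! F(E)N(k)\,dE,\qquad N=\sum_{l=-\infty}^{\infty}\sin^2\Delta_l .
\label{K}
\end{equation}
Here $F$ is the normalized distribution of relative energies. The term $l=0$ is the rate
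studied in Ref.~\cite{Pikovski}.

We need only one property of $F$. In a layer with Fermi energy $\epsilon_F$ the normalized
energy distribution is $\epsilon_F^{-1}(e^{(\epsilon-\mu)/k_BT}+1)^{-1}$, with
$e^{\mu/k_BT}=e^{\epsilon_F/k_BT}-1$. It is at most $e$ times the Boltzmann distribution of
mean energy $\max(k_BT,\epsilon_F)$. This follows from $e^{\mu/k_BT}\le e\,\epsilon_F/k_BT$
if $k_BT\ge\epsilon_F$, and from $\mu\le\epsilon_F$ otherwise. Convolving the two Gaussian
momentum distributions gives
\begin{equation}
F(E)\le e^2\,\tau^{-1}e^{-E/\tau},
\label{F}
\end{equation}
where $\tau$ is the mean of $\max(k_BT,\epsilon_F)/E_0$ over the two layers. For a
Boltzmann gas of either statistics, $\tau=k_BT/E_0$ and $F=\tau^{-1}e^{-E/\tau}$.

Our result may now be stated. With $g=U/k$, define
\begin{equation}
\Sigma(g)=\int_{-\infty}^\infty\!\sin^2[g\,w(b)]\,db,\qquad w=\frac{b^2-1}{(b^2+1)^2},
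\label{Sigma}
\end{equation}
and let $K_*$ be the rate~(\ref{K}) with $N$ replaced by $N_*=k\Sigma(g)$. Then, for all
$U>0$, all $\tau>0$, and every distribution obeying Eq.~(\ref{F}),
\begin{equation}
|K-K_*|\le C\min\left\{\frac{U^2\ln(2+U)}{\tau},\;1+(U^2\tau)^{1/5}\right\}.
\label{main}
\end{equation}
Throughout, $C$ denotes numerical constants which depend on none of the parameters.

To see what this implies we need the size of $K_*$. The function $\Sigma$ is continuous and
positive. Its limits follow by dominated convergence from $\int w^2db=\pi/4$ and, after
setting $b=\sqrt g\,x$, from $\int\sin^2(x^{-2})\,dx=\sqrt\pi$:
\begin{equation}
\Sigma\simeq\tfrac{\pi}{4}g^2\quad(g\to0),\qquad \Sigma\simeq\sqrt{\pi g}\quad(g\to\infty).
\label{limits}
\end{equation}
By Eq.~(\ref{F}), at least half of the weight of $F$ lies in $\tau/30\le E\le4\tau$. Hence
$K_*$ is bounded above and below by constant multiples of
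$\min\{U^2/\sqrt\tau,(U^2\tau)^{1/4}\}$. The relative error is then at most
$C\ln(2+U)/\sqrt\tau$ for $\tau\ge U^2$, and at most $C(U^2\tau)^{-1/20}$ for
$U^{-2}\le\tau\le U^2$. It follows that
\begin{equation}
K/K_*\to1\quad\text{uniformly as}\quad\tau(1+U^2)\to\infty .
\label{uniform}
\end{equation}
This is the condition that the number of active partial waves, $\max(k,\sqrt{Uk})$, be large.
It does not require the kinetic energy to exceed the depth of the potential.

We derive Eq.~(\ref{main}) starting from a single partial wave $l\ge0$ in a smooth potential
$V=O(r^{-3})$. With $D=r\partial_r$, the radial equation is
\begin{equation}
D^2R+QR=0,\qquad Q=r^2(k^2-V)-l^2 .
\end{equation}
We normalize the regular solution as
$R\simeq(2/\pi kr)^{1/2}\cos(kr-l\pi/2-\pi/4+\delta)$. For two potentials $V$ and $\tV$,
the Wronskian gives
\begin{align}
\sin(\delta-\tilde\delta)&=\tfrac{\pi}{2}\,(R\,D\tR-\tR\,DR)_{r\to\infty}\nonumber\\
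&=-\tfrac{\pi}{2}\int_0^\infty (V-\tV)R\tR\,r\,dr .
\label{W}
\end{align}
We write $\av{h}=\pi k\int_0^\infty hR^2r\,dr$. For $V=sv$, Eq.~(\ref{W}) yields
$\partial_s\delta=-\av{v}/2k$, so that
\begin{equation}
\Delta_l=-\frac1{2k}\int_{-U}^{U}\av{v}\,ds .
\label{HF}
\end{equation}

The moments in Eq.~(\ref{HF}) are constrained by hypervirial relations, a standard tool also
for scattering states~\cite{Hirschfelder}. For any smooth $f(r)$, the radial equation implies
\begin{multline}
D\left[2f(DR)^2-2(Df)R\,DR+(D^2f+2Qf)R^2\right]\\
=\left(D^3f+4Q\,Df+2f\,DQ\right)R^2 .
\end{multline}
We choose $f=y^n$ with $n=1$ or $3$, and integrate over $dr/r$. The square bracket vanishes
at the origin, and tends to $(4k/\pi)\delta_{n1}$ at infinity. Let $b=l/k$,
$a=\sqrt{1+b^2}$, $L=ka=\sqrt{k^2+l^2}$, and $p=r^2y^2\in[0,1]$. Using $Dy=-py$ and
$Dp=2p(1-p)$, we obtain the exact relations
\begin{multline}
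nL^2\av{y^{n+2}}-(n-1)k^2\av{y^n}=k^2\delta_{n1}+n\av{y^{n+2}q_n}\\
+\av{y^n[(1-np)V+\tfrac12DV]},
\label{moments}
\end{multline}
where $q_n=1-\frac32(n+2)p+\frac14(n+2)(n+4)p^2$. On $[0,1]$ one has $|q_1|\le1$ and
$|q_3|\le9/4$.

For $V=sv$, the square bracket in Eq.~(\ref{moments}) is $sy^3(-2+11p-\frac{21}2p^2)$ if
$n=1$, and $sy^3(-2+15p-\frac{33}2p^2)$ if $n=3$. These polynomials are bounded in modulus by
$2$ and $7/2$. We introduce $M_3=a^2\av{y^3}$ and $M_5=a^4\av{y^5}$. Since
$\av{y^4}^2\le\av{y^3}\av{y^5}$ and $\av{y^6}\le\av{y^5}$,
\begin{equation}
\begin{split}
L^2|M_3-1|&\le M_3+2|s|\sqrt{M_3M_5}/a,\\
L^2|3M_5-2M_3|&\le\left(\tfrac{27}4+\tfrac72|s|\right)M_5 .
\end{split}
\label{ineq}
\end{equation}
Suppose that $L^2\ge7+4U$. Then the second inequality gives $M_5\le M_3$, and the first one
in turn gives $M_3\le2$. Moreover, $w=a^{-2}-2a^{-4}$ satisfies $|w|\le a^{-2}$, and
\begin{equation}
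\av{v}-w=(M_3-1)\,w-(3M_5-2M_3)/a^4 .
\label{vw}
\end{equation}
Thus $|\av{v}-w|\le(16+11|s|/a)/(aL)^2$. Integrating over $s$ we find, for
$k^2+l^2\ge7+4U$,
\begin{equation}
\left|\Delta_l-Uk\frac{k^2-l^2}{(k^2+l^2)^2}\right|\le\frac{16\,Uk}{L^4}+\frac{6\,U^2k^2}{L^5}.
\label{phase}
\end{equation}
The leading term is the straight-line phase $-g\,w(l/k)$. The bound is fully explicit, and
it does not assume that this phase is small.

For fast collisions, $k^2\ge7+4U$, Eq.~(\ref{phase}) applies to every $l$. Its right-hand side
is then at most $Cg$, and its sum over $l$ is at most $C(g/k+g^2)$. We insert this in
$|\sin^2\alpha-\sin^2\beta|\le|\alpha-\beta|\min(1,|\alpha|+|\beta|)$. It remains to compare
$\sum_lG(l/k)$ with $k\int G\,db=N_*$, where $G=\sin^2(gw)$. By the Euler-Maclaurin formula
they differ by at most $(12k)^{-1}\int|G''|\,db\le Cg^2/k$. Therefore
\begin{equation}
|N-N_*|\le Cg^2\min(1,g+1/k),\qquad k^2\ge7+4U .
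\label{fast}
\end{equation}

Slower collisions may be resonant, and we treat them on average. Let an overline denote the
average over $E$ in the window $k_1/2\le k\le k_1$. We claim that, for all $U$ and $k_1$,
\begin{equation}
\overline{|N-N_*|}\le C\,(1+X^{2/5}),\qquad X=Uk_1 .
\label{slow}
\end{equation}
Set $l_0=\Lambda(1+X^{2/5})$, where $\Lambda$ is a sufficiently large numerical constant. The
waves $|l|<l_0$ contribute at most $Cl_0$ to $N$, as does the range $|b|<l_0/k$ to $N_*$.
For the other waves we show below that
\begin{equation}
\overline{|\sin^2\Delta_l-G(l/k)|}\le C\left(\frac X{l^4}+\frac{X^2}{l^5}+2^{-l/2}\right).
\label{tail}
\end{equation}
The sum of this over $l\ge l_0$ is at most $Cl_0$, because $X\le l_0^{5/2}$. Since
$|w'|\le C/b^3$, replacing the sum of $G(l/k)$ over $l\ge l_0$ by the integral costs at most
$1+\int_{l_0/k}^\infty|G'|\,db\le1+CX/l_0^2\le Cl_0$. Hence Eq.~(\ref{slow}) follows from
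Eq.~(\ref{tail}).

If $U\le\max(1,k_1^4)$, then $l_0^2\ge7+4U$, and Eq.~(\ref{tail}) is a consequence of
Eq.~(\ref{phase}). In the opposite case a well may form inside the centrifugal barrier, and
we first remove it. Fix $l\ge l_0$ and put $\rho=l/k_1$. As $X^{2/5}\ge k_1^2$, we have
$\rho\ge1$. The parameter $\varepsilon=(1+U/\rho)/l^2=l^{-2}+X/l^3$ is at most
$2/\Lambda^2$, and is thus small. Consider $\tV=s\chi v$ with $|s|\le U$, where $\chi$ is a
fixed smooth function of $r/\rho$ which rises from $0$ at $r=\rho/32$ to $1$ at $r=\rho/16$.
In this paragraph and the next, moments refer to the corresponding solution $\tR$. On the
support of $\tV$ we have $y\le32/\rho$, so the last term of Eq.~(\ref{moments}) is bounded by
$C(U/\rho)\av{y^{n+2}}$. In place of Eq.~(\ref{ineq}) we get $|M_3-1|\le C\varepsilon M_3$
and $|3M_5-2M_3|\le C\varepsilon M_5$. As before, $M_5\le M_3\le2$, and Eq.~(\ref{vw}) gives
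$|\av v-w|\le C\varepsilon/a^2$.

For $r\le\rho/2$ we have $k^2r^2\le l^2/4$ and $r^2|\tV|\le64\varepsilon l^2\le l^2/4$, so that
$l^2/2\le-Q\le3l^2/2$. The logarithmic derivative $\psi=D\tR/\tR$ starts at $l$ and obeys
$D\psi=-Q-\psi^2$. It therefore cannot leave the interval $[l/2,2l]$ in this region, and
\begin{equation}
\tR(r)^2\le2^{-l}\tR(2r)^2,\qquad r\le\rho/4 .
\label{growth}
\end{equation}
Together with $y(r)\le2y(2r)$, this gives
$\av{(1-\chi)|v|}\le2^{2-l}\av{y^3}\le C\varepsilon/a^2$. Equation~(\ref{HF}), with $\chi v$ in
place of $v$, now shows that the phase difference for the truncated potentials satisfies
\begin{equation}
|\tilde\Delta_l+gw|\le Cg\varepsilon/a^2\le C\left(X/l^4+X^2/l^5\right).
\label{cut}
\end{equation}

We now restore the inner well. Let $R$ and $\tR$ belong to $\pm Uv$ and $\pm U\chi v$, and
let ${\cal A}[R]$ be the value of $R^2+(DR/l)^2$ at $r=\rho/8$. The function $\tR^2$ increases
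on $[\rho/4,\rho/2]$. Restricting the integral $\av{y^3}\le2/\rho^2$ to this interval, we get
$\tR(\rho/4)^2\le C/k\rho\le C/l$. Hence ${\cal A}[\tR]\le C2^{-l}/l$ by Eq.~(\ref{growth}).
The Wronskian in Eq.~(\ref{W}) is constant for $r\ge\rho/16$, and thus
\begin{equation}
\sin^2(\delta-\tilde\delta)\le\tfrac{\pi^2}4l^2{\cal A}[R]\,{\cal A}[\tR]\le Cl\,2^{-l}{\cal A}[R].
\label{res}
\end{equation}

At a resonance ${\cal A}[R]$ can be very large, but its energy integral cannot. In the variable
$\xi=l\ln(8r/\rho)$ we have $|\partial_\xi^2R|\le2|R|$ for $|\xi|\le1/4$. Let $\alpha$ and
$\beta$ be the values of $R$ and $\partial_\xi R$ at $\xi=0$. By Taylor's formula,
$|R|\le\frac{16}{15}(|\alpha|+|\beta|/4)$ on this interval, and the means $R_\pm$ of $R$ over
its two halves differ from $\alpha\pm\beta/8$ by at most $(|\alpha|+|\beta|/4)/45$. It follows
that ${\cal A}[R]=\alpha^2+\beta^2\le C(R_+^2+R_-^2)$. Each mean has the form
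$\int R\phi\,r\,dr$, where $\phi$ is independent of $E$ and $\int\phi^2r\,dr\le Cl/\rho^2$.
Bessel's inequality for the scattering states,
\begin{equation}
\frac12\int_0^\infty\! dE\,\Big|\int R\phi\,r\,dr\Big|^2\le\int\phi^2r\,dr ,
\end{equation}
holds regardless of the shape of the well. It gives
$\overline{{\cal A}[R]}\le Cl/(\rho k_1)^2=C/l$, so that the average of Eq.~(\ref{res}) is at
most $C2^{-l}$. Finally,
$|\sin^2\Delta_l-\sin^2\tilde\Delta_l|\le\sum_\pm|\sin(\delta^\pm-\tilde\delta^\pm)|$.
The Cauchy-Schwarz inequality and Eq.~(\ref{cut}) then prove Eq.~(\ref{tail}).

One more estimate is needed for slow collisions at $U\le1$. Taking $\tV=0$ in Eq.~(\ref{W}),
so that $|\tR|=|J_l|\le1$, we have
\begin{equation}
\sum_l\sin^2\delta_l^\pm\le CU^2\int_0^\infty|v|\sum_lR_l^2\,r\,dr .
\end{equation}
The continuum density of states at ${\bf r}$ is $\sum_lR_l^2/4\pi$. By the Feynman-Kac formula,
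$\int_0^\infty e^{-E}\sum_lR_l^2\,dE\le4\pi\langle{\bf r}|e^{-H_\pm}|{\bf r}\rangle\le e^{2U}$.
Since $N\le2\sum_{l,\pm}\sin^2\delta_l^\pm$ and $N_*\le\pi U^2/4k$, we conclude that
\begin{equation}
\int_0^{16}(N+N_*)\,dE\le CU^2,\qquad U\le1 .
\label{weak}
\end{equation}

These estimates combine into Eq.~(\ref{main}). Summing Eq.~(\ref{slow}) over the windows
$k_1=2^j\sqrt\tau$, $j\in\mathbb Z$, with the weight~(\ref{F}), gives the second entry of the
minimum. For the first entry we split the energy axis at $k=4\max(1,U^{2/3})$. The lower part of
$\int|N-N_*|\,dE$ is at most $CU^2$, by Eq.~(\ref{weak}) if $U\le1$, and by summing
Eq.~(\ref{slow}) over windows if $U\ge1$. The upper part is at most $CU^2\ln(2+U)$ by
Eq.~(\ref{fast}). As $F\le e^2/\tau$, the proof is complete.

We now discuss the dependence of the rate on the parameters, beginning with
$\tau\gg1+U^2$. From $|N_*-\pi U^2/4k|\le C(U^2/k)\min(1,g^2)$ and Eq.~(\ref{main}),
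\begin{equation}
K=\frac{\pi U^2}2\int_0^\infty\frac{F(E)}{k}\,dE+O\!\left(\frac{U^2(1+U)}\tau\right).
\label{high}
\end{equation}
The leading term is that of the golden rule with all partial waves, and Eq.~(\ref{high}) bounds
the sum of all higher orders. For a Boltzmann gas,
\begin{equation}
K\simeq\frac{\pi^{3/2}}2\,\frac\hbar m\,U^2\sqrt{\frac{E_0}{k_BT}} .
\label{highT}
\end{equation}
This exceeds the $s$-wave result $2U^2\tau^{-1}\ln\tau$~\cite{Pikovski} by a factor that grows
without bound. The reason is apparent from Eq.~(\ref{phase}): of order $k$ partial waves have
phases comparable to that of the $s$-wave.

Equation~(\ref{high}) also gives the dependence on density and imbalance at $T=0$. Let
$\eta=n_B/n_A\le1$ and $k_F=\lambda\sqrt{4\pi n_A}\gg1+U$. The mean of $1/k$ over the two Fermi
disks is $8(k_F\sqrt\eta)^{-1}\int_0^\infty J_1(x)J_1(\sqrt\eta\,x)\,x^{-2}dx$. This
Weber-Schafheitlin integral yields
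\begin{equation}
K\simeq\frac{2\pi U^2}{k_F}\;{}_2F_1\!\left(\tfrac12,-\tfrac12;2;\eta\right),
\end{equation}
which becomes $16U^2/3k_F$ for balanced layers.

Strongly polar molecules behave very differently. For a Boltzmann gas with
$U^{-2}\ll\tau\ll U^2$, Eqs.~(\ref{limits}) and~(\ref{uniform}) give
\begin{equation}
K\simeq2\sqrt\pi\,\Gamma(\tfrac54)\,\frac\hbar m
\left(\frac{md^2}{12\pi\epsilon_0\hbar^2}\right)^{\!1/2}
\left(\frac{mk_BT}{\hbar^2}\right)^{\!1/4}\!.
\label{strong}
\end{equation}
The rate increases with temperature, is linear in $d$, and does not contain the layer
spacing. Swaps occur out to impact parameters $\sqrt g\,\lambda\gg\lambda$, from where the
separation of the layers is immaterial.

The two laws are joined by $K_*=U{\cal G}(U/\sqrt\tau)$, where
\begin{equation}
{\cal G}(\gamma)=\frac4\gamma\int_0^\infty x^2e^{-x^2}\Sigma(\gamma/x)\,dx .
\end{equation}
This function vanishes for $\gamma\to0$ and for $\gamma\to\infty$, and hence has a maximal
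value $\kappa>0$. From $\sin^2x\le\frac34|x|$ and $\int|w|\,db=2$ we have $\kappa\le3$. Choose
a small constant $c$. For $\tau\le cU^2$, Eq.~(\ref{main}) gives $K\le C(1+c^{1/4}U)$, which is
below $\kappa U/2$ at large $U$. For $\tau\ge cU^2$, the error in Eq.~(\ref{main}) is
$O(\ln U)$. Therefore, as $U\to\infty$,
\begin{equation}
\max_TK=\kappa\,\frac{d^2}{12\pi\epsilon_0\hbar\lambda}
\left[1+O\!\left(\frac{\ln U}U\right)\right].
\label{max}
\end{equation}
The maximum is independent of the mass, and lies at $k_BT\sim U^2E_0$. In the golden rule, by
contrast, it scales as $d^4$ and lies at $k_BT\sim E_0$.

The uniformity of Eq.~(\ref{main}) allows us to treat a stack as well. Let layer $A$ face
identical layers in the state $\varphi_{1,0}$ at distances $j\lambda$, $j=1,2,\dots$. For layer
$j$ one replaces $U$, $k$, and $\tau$ by $U/j$, $jk$, and $j^2\tau$. Assume that both
$P=U^2\tau$ and $J=(U^2/\tau)^{1/4}$ are large. We use the second entry of Eq.~(\ref{main}) for
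$j\le J$ and the first for $j>J$. The errors then add up to at most $CJP^{1/5}=CUP^{-1/20}$.
The main terms involve $g^{-1}\sum_jj\Sigma(g/j^2)$, which is bounded for all $g$ by
Eq.~(\ref{limits}). It is a Riemann sum, and for $g\to\infty$ it tends to
\begin{equation}
\frac12\int_0^\infty\frac{\Sigma(x)}{x^2}\,dx=\frac\pi4\int_{-\infty}^\infty|w|\,db=\frac\pi2 .
\end{equation}
The collision energy has dropped out, and the total rate is
\begin{equation}
\sum_{j\ge1}K_j\simeq\pi U\frac\hbar m=\frac{d^2}{12\,\epsilon_0\hbar\lambda},
\qquad U^{-2}\ll\tau\ll U^2 .
\label{stack}
\end{equation}
It depends neither on the temperature nor on the mass. This is the layered counterpart of the
velocity-independent resonance broadening in atomic vapors~\cite{Weisskopf}.

Finally, we give some estimates for $\lambda=532$~nm. For KRb, $U=0.38$ and
$E_0/k_B=13.5$~nK. Reference~\cite{Pikovski} placed the temperature below which swapping
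dominates the $p$-wave losses at $530$~nK. There, Eq.~(\ref{highT}) gives
$K\simeq3.2\times10^{-7}$~cm$^2$/s, which is $2.4$ times the $s$-wave value. With the same
$p$-wave rate, $2\times10^{-7}(T/800\,{\rm nK})$~cm$^2$/s~\cite{Pikovski,deMiranda}, the
threshold moves up to about $0.95~\mu$K, provided that the layers remain two-dimensional. For
NaCs ($d=4.6$~Debye), $U\simeq31$ and $E_0/k_B\simeq11$~nK. At $110$~nK, Eq.~(\ref{strong})
gives $K\simeq32\,\hbar/m$. The $s$-wave alone can never exceed $2\hbar/m$, whereas the golden
rule gives a value more than twenty times larger than ours. These numbers are evaluations of the
leading terms only, since we have not optimized the constant or the exponents in
Eq.~(\ref{main}).

As in Ref.~\cite{Pikovski}, the identification of Eq.~(\ref{K}) with the rate in a gas is an
assumption of the model. It presupposes independent binary collisions, which at strong coupling
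calls for $n\lambda^2g\ll1$. Also, swaps may be equated with losses only if the subsequent
reaction is faster than the swap. Our bound does not address a detuning between the layers,
and it does not determine the rate for $\tau(1+U^2)\lesssim1$, where only the lowest partial
waves matter~\cite{Pikovski,Klawunn}.

In summary, we have obtained the swap rate of polar molecules in bilayers at arbitrary dipolar
coupling, with a relative error that vanishes uniformly when many partial waves contribute.
The rate decays as $T^{-1/2}$ in the hot gas, which widens the range in which swapping governs
the losses of KRb. For strongly polar molecules it follows the spacing-independent
law~(\ref{strong}), saturates at the mass-independent value~(\ref{max}), and in a stack of
layers adds up to the plateau~(\ref{stack}). These predictions could be tested with the
layer-resolved techniques of Ref.~\cite{Tobias}.

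\end{document}
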